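\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Boole's lemma in the plane]{Boole's lemma for the Cauchy transform\\ of complex measures in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the level sets of the Cauchy transform $C\nu$ of a finite complex measure $\nu$ on $\C$. It is shown that
$$
\int_\C\log^+|C\nu|\,dA\le\frac\pi2\,\|\nu\|^2,
$$
with equality only for point masses, and we give an explicit remainder. This yields the best constants in the planar Kolmogorov inequalities for the exponents $0\le q<1$, where the triangle inequality is not available. We also prove a planar version of the Hru\v{s}\v{c}\"ev--Vinogradov formula: as $\lambda\to\infty$, the analytic capacity of $\{|C\nu|>\lambda\}$, multiplied by $\lambda$, is comparable to the mass that $|\nu|$ puts on sets of zero analytic capacity. The best constant in the weak type inequality at a single level is not determined here.
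\end{abstract}

\maketitle

\section{Introduction and Theorems}

This paper is about the size of the sets on which the \emph{Cauchy transform}
$$
C\nu(z):=\int\frac{d\nu(\zeta)}{z-\zeta}
$$
of a finite complex Borel measure $\nu$ on $\C$ is large. The integral converges absolutely almost everywhere with respect to the area $dA$. We write $\|\nu\|$ for the total variation of $\nu$.

For measures on the real line the subject is classical. Let us recall the facts whose planar counterparts we seek. The first is the lemma of Boole \cite{Bo}, found again by Loomis \cite{Lo}: if $\mu$ is positive and finitely supported in $\mathbb R$, then
$$
\mathcal H^1\{x\in\mathbb R:|C\mu(x)|>\lambda\}=2\|\mu\|/\lambda. \eqno{(A)}
$$
Thus all such measures behave like a single point mass. For signed measures one has the inequalities of Kolmogorov, of weak type and in $L^q$ with $0<q<1$. Their best constants on the circle were found by Davis \cite{D1,D2}, see also Baernstein \cite{Ba}.

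The second fact is due to Hru\v{s}\v{c}\"ev and Vinogradov \cite{HV}, and was developed further in \cite{Po,PSZ}. If $\nu$ is a complex measure on $\mathbb R$ with singular part $\nu_{\rm sing}$, and $C\nu$ is taken as a principal value, then
$$
\lim_{\lambda\to\infty}\lambda\,\mathcal H^1\{x\in\mathbb R:|C\nu(x)|>\lambda\}=2\|\nu_{\rm sing}\|. \eqno{(B)}
$$

In the plane one cannot simply replace length by the one-dimensional Hausdorff content. Macintyre and Fuchs \cite{MF} bounded the content of the level set for $n$ equal masses with an extra factor $\log n$, and Anderson and Eiderman \cite{AE} proved that the correct factor is $\sqrt{\log n}$. The two substitutes which do admit bounds in terms of $\|\nu\|$ alone are area and analytic capacity.

Consider area first. Let $E$ be a measurable set of area $\pi R^2$. For $1\le q<2$, Minkowski's inequality and rearrangement give the sharp estimate
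$$
\Big(\frac1{\pi R^2}\int_E|C\nu|^q\,dA\Big)^{1/q}\le\Big(\frac2{2-q}\Big)^{1/q}\frac{\|\nu\|}R. \eqno{(C)}
$$
That argument takes absolute values inside the Cauchy integral, and it gives the sharp constant only for $q\ge1$. The closest results that we know for smaller exponents are the following. Talenti \cite{Ta} proved a sharp bound for $\int_\Omega|\nabla u|^q$, $0<q\le2$, when $u$ is real and vanishes on $\partial\Omega$. His proof uses that $\Omega$ is a union of level sets of $|u|$, so it does not cover arbitrary sets $E$ or complex data. Pritsker \cite{Pr} proved the limiting case $q=0$ when $E$ is a disc and $C\nu$ is the logarithmic derivative of a polynomial.

As for the analytic capacity $\gamma$, the work of Tolsa \cite{T1,T2}, which rests on Melnikov's curvature of measures \cite{Me}, gives
$$
\gamma\{z:|C\nu(z)|>\lambda\}\le c\,\|\nu\|/\lambda. \eqno{(D)}
$$

This leaves two problems: to find the best constant in $(C)$ for $q<1$, and to find what replaces $(B)$ in the plane. We know of no earlier answer to either of them, and we solve both. Our first result says that a point mass is extremal in the mean.

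\begin{theorem}\label{th1}
Let $\nu\ne0$ be a finite complex measure on $\C$, let $\lambda>0$ and $r:=\|\nu\|/\lambda$. Then
\begin{equation}\label{main}
\int_\C\log^+\frac{|C\nu|}\lambda\,dA\le\frac{\pi r^2}2\Big(1-\frac1{50}\iint\frac{|z-\zeta|^2}{r^2+|z-\zeta|^2}\,\frac{d|\nu|(z)\,d|\nu|(\zeta)}{\|\nu\|^2}\Big).
\end{equation}
In particular, the left side is at most $\pi r^2/2$, with equality if and only if $\nu$ is a point mass.
\end{theorem}

The best constants in $(C)$ follow at once.

\begin{corollary}\label{cor1}
Let $\nu\ne0$ be a finite complex measure and let $E$ be a measurable set of area $\pi R^2$, $0<R<\infty$. Then $(C)$ holds for every $q\in(0,2)$, and
\begin{equation}\label{geom}
\exp\Big(\frac1{\pi R^2}\int_E\log|C\nu|\,dA\Big)\le\sqrt e\;\frac{\|\nu\|}R.
\end{equation}
In each of these inequalities equality holds if and only if $\nu$ is a point mass and, up to a null set, $E$ is a disc centred at that point.
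\end{corollary}

To state the second result we need the transform at every point, since sets of zero area may have positive capacity. Put
$$
C_\varepsilon\nu(z):=\int_{|z-\zeta|>\varepsilon}\frac{d\nu(\zeta)}{z-\zeta},\qquad
\mathcal C\nu(z):=\limsup_{\varepsilon\to0}|C_\varepsilon\nu(z)|.
$$
Thus $\mathcal C\nu(z)$ is the modulus of the principal value whenever the latter exists. Let $\nu_s$ be the part of $\nu$ carried by a set of zero analytic capacity, see Section~\ref{cap}.

\begin{theorem}\label{th2}
There is an absolute constant $c$ such that, for every finite complex measure $\nu$ on $\C$,
$$
\|\nu_s\|\le\liminf_{\lambda\to\infty}\lambda\,\gamma\{\mathcal C\nu>\lambda\}\le\limsup_{\lambda\to\infty}\lambda\,\gamma\{\mathcal C\nu>\lambda\}\le c\,\|\nu_s\|.
$$
\end{theorem}

A point mass shows that the constant $1$ on the left is sharp. By Theorem~\ref{th2}, $\nu$ vanishes on all sets of zero analytic capacity if and only if $\gamma\{\mathcal C\nu>\lambda\}=o(1/\lambda)$.

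\begin{remark}\label{rem1}
Let us say plainly what is not proved. Denote by $m(t)$ the area of $\{|C\nu|>t\}$. The literal analogue of $(A)$ for complex measures would be
\begin{equation}\label{weak}
m(t)\le\pi\|\nu\|^2/t^2.
\end{equation}
Theorem~\ref{th1} shows that \eqref{weak} holds after integration against $dt/t$ over any half-line $(\lambda,\infty)$. At a single level it only gives the constant $e\pi$ (take $\lambda=t/\sqrt e$), and we have not been able to prove \eqref{weak} itself. Note that \eqref{weak} would contain the isoperimetric inequality: if $d\nu=d\zeta/2\pi i$ on a rectifiable Jordan curve, then $|C\nu|=1$ inside the curve. In particular, point masses cannot be the only extremals for the best constant in \eqref{weak} if that constant is $\pi$.
\end{remark}

\begin{remark}
Apart from the number $1/50$, the remainder in \eqref{main} is of the right size for widely separated masses. If $\nu=\sum c_j\delta_{a_j}$ is a finite sum, $\|\nu\|=\lambda=1$, and the distances between the points $a_j$ tend to infinity, then the left side of \eqref{main} tends to $\frac\pi2\sum|c_j|^2$, while the double integral tends to $1-\sum|c_j|^2$.
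\end{remark}

\section{Notation and definitions}

\subsection{Constants and discs}
The letter $c$ stands for absolute constants, not necessarily the same at each occurrence. We denote by $D(a,R)$ the open disc with centre $a$ and radius $R$, by $\T$ the unit circle, and by $d\sigma$ the normalized arc length on $\T$.

\subsection{Matrices}
For square matrices we write $[A,B]:=AB-BA$. The Hilbert--Schmidt norm is denoted by $\|A\|_2$ and the operator norm by $\|A\|_{\op}$. If $z_1,\dots,z_n$ are the eigenvalues of $A$, listed with algebraic multiplicity, we set
$$
\Sigma(A):=\sum_k|z_k|^2.
$$
Schur's inequality \cite{Sc} states that $\Sigma(A)\le\|A\|_2^2$.

\subsection{Analytic capacity}\label{cap}
For a compact set $K$, $\gamma(K)$ is the supremum of $|\lim_{z\to\infty}zf(z)|$ over the functions $f$ holomorphic off $K$ with $|f|\le1$ and $f(\infty)=0$. The capacity $\gamma_+(K)$ is the supremum of $\|\mu\|$ over the positive measures $\mu$ on $K$ with $|C\mu|\le1$ almost everywhere in $\C$. The analytic capacity of a Borel set is the supremum of the capacities of its compact subsets. Put $C_*\nu:=\sup_{\varepsilon>0}|C_\varepsilon\nu|$.

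The following results are used in the proof of Theorem~\ref{th2} only.
\begin{itemize}
\item[(F1)] (Tolsa \cite{T2}.) For compact $K$ one has $\gamma(K)\le c\,\gamma_+(K)$. A countable union of Borel sets of zero analytic capacity has zero analytic capacity.
\item[(F2)] (Tolsa \cite{T1,T2}, see also \cite{T3}.) For every finite complex measure $\nu$ and every $\lambda>0$ one has $\gamma\{C_*\nu>\lambda\}\le c\|\nu\|/\lambda$.
\item[(F3)] (Sarkar \cite[Theorem 1.4 and Remark 1.8]{Sa}.) Analytic capacity is subadditive on compact sets, and the capacity of a bounded Borel set is the infimum of the capacities of the open sets containing it.
\item[(F4)] (Rainwater \cite{Ra}.) Let $\mathcal K$ be a weak$^*$ compact convex set of positive measures on a compact set. A measure which is singular with respect to every member of $\mathcal K$ is carried by an $F_\sigma$ set which is null for every member of $\mathcal K$.
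\end{itemize}

A compact subset of the union of two open sets is the union of two compact sets, one in each of them. Hence (F3) gives $\gamma(A\cup B)\le\gamma(A)+\gamma(B)$ for all Borel sets $A$ and $B$. If one uses the semiadditivity proved in \cite{T2} in place of (F3), the argument below gives Theorem~\ref{th2} with an absolute constant in place of $1$ on the left.

Given $\nu$, by (F1) we can choose a Borel set $S$ with $\gamma(S)=0$ for which $|\nu|(S)$ is maximal. We put $\nu_s:=\nu\lfloor S$ and $\nu_a:=\nu-\nu_s$. Then $|\nu_a|$ vanishes on every Borel set of zero analytic capacity.

Finally, for a bounded Lipschitz function $\varphi$, all $z\in\C$ and all $\varepsilon>0$,
\begin{equation}\label{loc}
|C_\varepsilon(\varphi\nu)(z)-\varphi(z)\,C_\varepsilon\nu(z)|\le\operatorname{Lip}(\varphi)\,\|\nu\|.
\end{equation}

\section{Main Lemma and proofs of Theorems}

Theorem~\ref{th1} is deduced from the following statement about matrices.

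\begin{mainlemma}
Let $N=\operatorname{diag}(a_1,\dots,a_n)$, where the $a_j\in\C$ need not be distinct, and let $P=(p_{jk})$ be an $n\times n$ matrix with $\|P\|_2=1$. Put
$$
\Delta:=\sum_{j,k}|p_{jk}|^2\frac{|a_j-a_k|^2}{1+|a_j-a_k|^2}.
$$
Then
$$
\int_\T\Sigma(N+wP)\,d\sigma(w)\le\|N\|_2^2+1-\frac\Delta{50}.
$$
\end{mainlemma}

The proof is given in Sections~\ref{plan}--\ref{end}. The idea of treating zeros of sums of Cauchy kernels as eigenvalues, and of applying Schur's inequality to them, comes from the work on Schoenberg's conjecture by Pereira \cite{Pe} and Malamud \cite{Ma}, and from Cheung and Ng \cite{CN}. Here it is combined with an average over the phase $w$. This removes the term linear in $P$, and it turns the sum of squares of the eigenvalues into an area integral, as the next lemma shows.

\begin{lemma}\label{jensen}
Let $N$ be as above, let $X$ be an $m\times n$ matrix, let $Y$ be an $n\times m$ matrix, and put $P:=YX$. Denote by $\lambda_1(z),\dots,\lambda_m(z)$ the eigenvalues of $X(z-N)^{-1}Y$. Then
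$$
\int_\C\sum_{i}\log^+|\lambda_i(z)|\,dA(z)=\frac\pi2\Big(\int_\T\Sigma(N+wP)\,d\sigma(w)-\|N\|_2^2\Big).
$$
\end{lemma}

\begin{proof}
Let $z_1(w),\dots,z_n(w)$ be the eigenvalues of $N+wP$. For $z\notin\{a_j\}$, the identity $\det(I-AB)=\det(I-BA)$ gives
$$
\frac{\prod_k(z-z_k(w))}{\prod_j(z-a_j)}=\det\big(I-wX(z-N)^{-1}Y\big)=\prod_i(1-w\lambda_i(z)).
$$
Take $R>\|N\|_{\op}+\|P\|_{\op}$. For $|a|<R$,
$$
\int_{D(0,R)}\log|z-a|\,dA(z)=2\pi\int_0^R t\log\max(t,|a|)\,dt=\pi R^2\Big(\log R-\frac12\Big)+\frac\pi2|a|^2.
$$
Consequently, for every $w\in\T$,
$$
\int_{D(0,R)}\sum_i\log|1-w\lambda_i(z)|\,dA(z)=\frac\pi2\big(\Sigma(N+wP)-\|N\|_2^2\big).
$$
The integrand equals $\sum_k\log|z-z_k(w)|-\sum_j\log|z-a_j|$, so it is absolutely integrable on $D(0,R)\times\T$. Integrate in $w$, use $\int_\T\log|1-w\lambda|\,d\sigma(w)=\log^+|\lambda|$, and let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
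Replace $\nu$ by the image of $\nu/\|\nu\|$ under $z\mapsto z/r$, whose Cauchy transform is $\lambda^{-1}C\nu(rz)$. So we may assume that $\|\nu\|=\lambda=r=1$. Write $\nu=h|\nu|$ with $|h|=1$, and denote by $\Delta(\nu)$ the double integral in \eqref{main}.

Let $a_1,a_2,\dots$ be independent random points with law $|\nu|$, and put
$$
\nu_n:=\frac1n\sum_{j=1}^nh(a_j)\,\delta_{a_j}.
$$
Take for $X$ the row with entries $h(a_k)/\sqrt n$ and for $Y$ the column with entries $1/\sqrt n$. Then $X(z-N)^{-1}Y=C\nu_n(z)$, and all entries of $P=YX$ have modulus $1/n$. In particular $\|P\|_2=1$. By Lemma~\ref{jensen} and Main Lemma,
$$
\int_\C\log^+|C\nu_n|\,dA\le\frac\pi2\Big(1-\frac1{50n^2}\sum_{j,k=1}^n\frac{|a_j-a_k|^2}{1+|a_j-a_k|^2}\Big).
$$
The expectation of the right side is $\frac\pi2\big(1-\frac{n-1}{50n}\Delta(\nu)\big)$.

For almost every $z$ the function $1/(z-\cdot)$ belongs to $L^1(|\nu|)$. For such $z$ the strong law of large numbers gives $C\nu_n(z)\to C\nu(z)$ almost surely. Fatou's lemma, applied on the product of $\C$ and the probability space, now yields \eqref{main}.

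If $\nu$ is not a point mass, then $\Delta(\nu)>0$. If it is, then the left side of \eqref{main} is $\int_{D(0,1)}\log(1/|z|)\,dA=\pi/2$. \qed

\subsection{Proof of Corollary~\ref{cor1}}
Let $\phi(s)=e^{qs}$ or $\phi(s)=s$, and put $\lambda:=\|\nu\|/R$. Since $\phi'>0$, Taylor's formula gives, for $t\ge0$,
\begin{equation}\label{taylor}
\phi(\log t)\le\phi(\log\lambda)+\phi'(\log\lambda)\log^+\frac t\lambda+\int_\lambda^\infty\phi''(\log\tau)\log^+\frac t\tau\,\frac{d\tau}\tau,
\end{equation}
with equality for $t\ge\lambda$. Put $t=|C\nu(z)|$ and integrate over $E$. The coefficients of the terms with $\log^+$ are non-negative, so we may extend their integrals to $\C$ and apply Theorem~\ref{th1}.

If $\nu$ is replaced by $\|\nu\|\delta_0$ and $E$ by $D(0,R)$, every step is an equality, and the resulting bound is unchanged. Hence
$$
\int_E\phi(\log|C\nu|)\,dA\le\int_{D(0,R)}\phi\Big(\log\frac{\|\nu\|}{|z|}\Big)\,dA(z)<\infty.
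$$
Computing the right side gives $(C)$ and \eqref{geom}.

Suppose that equality holds. As $\phi'(\log\lambda)>0$, we must have equality in the bound $\pi r^2/2$ of Theorem~\ref{th1}, so $\nu$ is a point mass at some $a$. Moreover, $\log^+(|C\nu|/\lambda)$ must vanish almost everywhere off $E$. Thus $E$ contains almost all of $D(a,R)$, and the two sets have the same area. \qed

\subsection{Proof of Theorem~\ref{th2}}
We start with an approximation lemma.

\begin{lemma}\label{approx}
For every $\eta>0$ there is a finite complex measure $\beta$ such that $C_*\beta$ is bounded on $\C$ and $\|\nu_a-\beta\|<\eta$.
\end{lemma}

\begin{proof}
We may assume that $\nu_a$ is supported in a closed disc $Q$. Let $\mathcal K$ be the set of positive measures $\mu$ on $Q$ with $|C\mu|\le1$ almost everywhere.

Let $\mu\in\mathcal K$. Testing the identity $\bar\partial C\mu=\pi\mu$ against a bump function gives $\mu(\overline{D(z,t)})\le ct$ for all $z$ and $t$. The mean of $C\mu$ over $D(z,\varepsilon)$ is the convolution of $\mu$ with the kernel equal to $1/z$ for $|z|>\varepsilon$ and to $\bar z/\varepsilon^2$ otherwise. So it differs from $C_\varepsilon\mu(z)$ by at most $\mu(\overline{D(z,\varepsilon)})/\varepsilon$. Therefore $C_*\mu\le c$ everywhere.

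The set $\mathcal K$ is convex and bounded. It is also weak$^*$ closed, because weak$^*$ convergence of measures on $Q$ implies convergence of their Cauchy transforms as distributions.

Choose $\mu_0\in\mathcal K$ for which the part of $|\nu_a|$ absolutely continuous with respect to $\mu_0$ has the largest mass. To find it, take $\sum_{n\ge1}2^{-n}\mu_n$ for a maximizing sequence $(\mu_n)$. The remaining part $\tau$ of $|\nu_a|$ is singular with respect to each $\mu\in\mathcal K$, since otherwise $(\mu+\mu_0)/2$ would contradict the maximality. By (F4), $\tau$ is carried by a Borel set $Z\subset Q$ which is null for all members of $\mathcal K$. Every compact subset of $Z$ has $\gamma_+=0$, so $\gamma(Z)=0$ by (F1). Hence $\tau=0$, and $\nu_a=g\mu_0$ with $g\in L^1(\mu_0)$.

Approximate $g$ in $L^1(\mu_0)$ by $\varphi\in C_c^\infty(\C)$ and put $\beta:=\varphi\mu_0$. By \eqref{loc}, $C_*\beta$ is bounded.
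\end{proof}

Take $\beta$ from Lemma~\ref{approx} and let $M:=\sup C_*\beta$. For $\lambda>M$,
$$
\{\mathcal C\nu>\lambda\}\subset\{C_*(\nu-\beta)>\lambda-M\}.
$$
By (F2), the upper limit in Theorem~\ref{th2} is at most $c(\|\nu_s\|+\eta)$. Letting $\eta\to0$ gives the upper bound.

We turn to the lower bound. Fix $\eta\in(0,1)$. Choose a compact set $K\subset S$ such that $\mu:=|\nu|\lfloor K$ satisfies $\|\mu\|\ge\|\nu_s\|-\eta$. Write $\nu=h|\nu|$ with $|h|=1$. Approximating $\bar h\chi_K$ in $L^1(|\nu|)$, we find $\varphi\in C_c^\infty(\C)$ with $|\varphi|\le1$ such that $\rho:=\mu-\varphi\nu$ has $\|\rho\|\le\eta^2$. Put $M':=\operatorname{Lip}(\varphi)\|\nu\|$. By \eqref{loc},
\begin{equation}\label{pointwise}
|C\mu(z)|\le\mathcal C\nu(z)+M'+C_*\rho(z),\qquad z\notin K.
\end{equation}

Let $\lambda>M'/\eta$ and $\lambda':=(1+2\eta)\lambda$. The set
$$
F:=K\cup\{z\notin K:|C\mu(z)|\ge\lambda'\}
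$$
is compact. The function $C\mu/\lambda'$ is holomorphic and bounded by $1$ off $F$, so $\gamma(F)\ge\|\mu\|/\lambda'$. On the other hand, \eqref{pointwise} shows that
$$
F\subset K\cup\{\mathcal C\nu>\lambda\}\cup\{C_*\rho>\eta\lambda\}.
$$
Since $\gamma(K)=0$, subadditivity and (F2) give
$$
\frac{\|\nu_s\|-\eta}{1+2\eta}\le\lambda\,\gamma\{\mathcal C\nu>\lambda\}+c\,\eta.
$$
Let $\lambda\to\infty$ and then $\eta\to0$. \qed

\section{Other corollaries}

The first application is an inequality of Bernstein type for geometric means. For polynomials and a disc it is due to Pritsker \cite{Pr}. It turns out that the same constant serves for all sets of the same area, and also for rational functions.

\begin{corollary}
Let $f$ be a non-constant rational function with $n$ zeros and poles in $\C$ altogether, counted with multiplicity. Let $E$ be a bounded measurable set of area $\pi R^2>0$. Then
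$$
\exp\Big(\frac1{\pi R^2}\int_E\log|f'|\,dA\Big)\le\frac{\sqrt e\,n}R\,\exp\Big(\frac1{\pi R^2}\int_E\log|f|\,dA\Big).
$$
Equality holds if and only if $f(z)=b(z-a)^{\pm n}$ and $E=D(a,R)$ up to a null set.
\end{corollary}

\begin{proof}
We have $f'/f=C\nu$, where $\nu$ is the divisor of $f$ in $\C$, and $\|\nu\|=n$. Apply \eqref{geom}.
\end{proof}

Theorem~\ref{th1} without the remainder extends to matrix measures. For a matrix $W$ write $|W|:=(W^*W)^{1/2}$.

\begin{corollary}
Let $\mu$ be a probability measure on $\C$ and let $W$ be a $\mu$-integrable function with values in the $m\times m$ matrices. Let $\lambda_1(z),\dots,\lambda_m(z)$ be the eigenvalues of $\int(z-\zeta)^{-1}W(\zeta)\,d\mu(\zeta)$. Then
$$
\int_\C\sum_i\log^+|\lambda_i|\,dA\le\frac\pi2\tr\Big(\int|W|\,d\mu\int|W^*|\,d\mu\Big).
$$
\end{corollary}

\begin{proof}
Take independent random points $a_j$ with law $\mu$, and let $W_j:=W(a_j)/n=U_j|W_j|$ be polar decompositions, $1\le j\le n$. Let $N$ be block diagonal with blocks $a_jI_m$. Let $X$ be the row of the blocks $U_j|W_j|^{1/2}$ and $Y$ the column of the blocks $|W_j|^{1/2}$. Then
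$$
X(z-N)^{-1}Y=\sum_j\frac{W_j}{z-a_j},\qquad\|YX\|_2^2=\tr\Big(\sum_j|W_j|\sum_k|W_k^*|\Big).
$$
By Schur's inequality, the mean of $\Sigma(N+wYX)$ over $\T$ is at most $\|N\|_2^2+\|YX\|_2^2$. So Lemma~\ref{jensen} gives the assertion for the empirical measure. By the strong law of large numbers and Fubini's theorem, almost surely both sums in the trace converge to the corresponding integrals, and $\sum_j W_j/(z-a_j)$ converges for almost every $z$. The sum of $\log^+$ of the moduli of the eigenvalues is a continuous function of the matrix, so Fatou's lemma applies.
\end{proof}

Finally, Theorem~\ref{th2} can be localized. It follows that the modulus of the Cauchy transform determines the measure $|\nu_s|$ up to an absolute factor.

\begin{corollary}
Let $\nu$ and $\mu$ be finite complex measures such that $\mathcal C\nu\le\mathcal C\mu$ outside a set of zero analytic capacity. Then $|\nu_s|\le c\,|\mu_s|$ as measures.
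\end{corollary}

\begin{proof}
Let $\varphi\in C_c^\infty(\C)$. By \eqref{loc}, outside the exceptional set,
$$
\mathcal C(\varphi\nu)\le\mathcal C(\varphi\mu)+\operatorname{Lip}(\varphi)(\|\nu\|+\|\mu\|).
$$
Apply the lower bound of Theorem~\ref{th2} to $\varphi\nu$ and the upper bound to $\varphi\mu$. Since $(\varphi\nu)_s=\varphi\nu_s$, and similarly for $\mu$, we get $\int|\varphi|\,d|\nu_s|\le c\int|\varphi|\,d|\mu_s|$. As $\varphi$ is arbitrary, the assertion follows.
\end{proof}

\section{Plan of the proof of Main Lemma}\label{plan}

Put $M_w:=N+wP$. The term linear in $w$ has mean zero, so
\begin{equation}\label{mean}
\int_\T\|M_w\|_2^2\,d\sigma(w)=\|N\|_2^2+1.
\end{equation}
Thus Schur's inequality already gives Main Lemma without the term $\Delta/50$.

To gain this term, we first replace $M_w$ by a similar matrix of smaller Hilbert--Schmidt norm. This is the principle of Eberlein's norm-reducing method \cite{Eb}, and the estimate we need is in Section~\ref{sim}. The direction of steepest descent is the commutator $[M_w,M_w^*]$, but its size depends on the diameter of $\{a_j\}$. In Section~\ref{end} we use instead a damped version of its oscillating part, which gives bounds independent of $n$ and of the points $a_j$.

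\section{Similarities which reduce the norm}\label{sim}

\begin{lemma}\label{reduce}
Let $M$ be a square matrix and let $H$ be Hermitian with $\|H\|_{\op}\le1$. Then, for $0\le s\le1/4$,
$$
\Sigma(M)\le\|M\|_2^2-2s\tr\big(H[M,M^*]\big)+2e\,s^2\,\|[H,M]\|_2^2.
$$
\end{lemma}

\begin{proof}
Work in an orthonormal basis in which $H=\operatorname{diag}(\kappa_j)$ and $M=(m_{jk})$. Put
$$
G(s):=\|e^{-sH}Me^{sH}\|_2^2=\sum_{j,k}|m_{jk}|^2e^{-2s(\kappa_j-\kappa_k)}.
$$
Similar matrices have the same eigenvalues, so $\Sigma(M)\le G(s)$ by Schur's inequality. We have $G(0)=\|M\|_2^2$ and
$$
G'(0)=-2\sum_{j,k}|m_{jk}|^2(\kappa_j-\kappa_k)=-2\tr\big(H[M,M^*]\big).
$$
Since $|\kappa_j-\kappa_k|\le2$, for $0\le s\le1/4$ we also have
$$
G''(s)\le4e\sum_{j,k}|m_{jk}|^2(\kappa_j-\kappa_k)^2=4e\,\|[H,M]\|_2^2.
$$
Taylor's formula finishes the proof.
\end{proof}

\section{The end of the proof of Main Lemma}\label{end}

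Write $d_{jk}:=|a_j-a_k|$. Let $B:=[P,N^*]$, so that $b_{jk}=p_{jk}(\bar a_k-\bar a_j)$. As $N$ is normal, for $w\in\T$ we have
$$
[M_w,M_w^*]=wB+\bar wB^*+[P,P^*].
$$
Define $L=(l_{jk})$ and the Hermitian matrix $H_w$ by
$$
l_{jk}:=\frac{b_{jk}}{1+d_{jk}^2},\qquad H_w:=wL+\bar wL^*.
$$
The functions $w^{\pm1}$ and $w^{\pm2}$ have mean zero, and therefore
\begin{equation}\label{gain}
\int_\T\tr\big(H_w[M_w,M_w^*]\big)\,d\sigma(w)=\tr(LB^*)+\tr(L^*B)=2\Delta.
\end{equation}

Next we estimate the error term in Lemma~\ref{reduce}. We have
$$
\|L\|_2^2=\sum_{j,k}|p_{jk}|^2\frac{d_{jk}^2}{(1+d_{jk}^2)^2}\le\min\Big(\Delta,\frac14\Big),
$$
so $\|H_w\|_{\op}\le\min(2\sqrt\Delta,1)$. Moreover,
$$
\|[L,N]\|_2^2=\|[L^*,N]\|_2^2=\sum_{j,k}|p_{jk}|^2\frac{d_{jk}^4}{(1+d_{jk}^2)^2}\le\Delta.
$$
It follows that
\begin{equation}\label{loss}
\|[H_w,M_w]\|_2\le\|[H_w,N]\|_2+2\|H_w\|_{\op}\|P\|_2\le6\sqrt\Delta.
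\end{equation}

Apply Lemma~\ref{reduce} to $M_w$ and $H_w$ and integrate over $\T$. By \eqref{mean}, \eqref{gain} and \eqref{loss},
$$
\int_\T\Sigma(M_w)\,d\sigma(w)\le\|N\|_2^2+1-4s\Delta+72e\,s^2\Delta.
$$
Since $72e<200$, the choice $s=1/100$ makes the sum of the last two terms at most $-\Delta/50$. This proves Main Lemma. \qed

\begin{thebibliography}{99}
\bibitem{AE} J. M. Anderson and V. Ya. Eiderman, \emph{Cauchy transforms of point masses: the logarithmic derivative of polynomials}, Ann. of Math. 163 (2006), 1057--1076.
\bibitem{Ba} A. Baernstein II, \emph{Some sharp inequalities for conjugate functions}, Indiana Univ. Math. J. 27 (1978), 833--852.
\bibitem{Bo} G. Boole, \emph{On the comparison of transcendents, with certain applications to the theory of definite integrals}, Philos. Trans. Roy. Soc. London 147 (1857), 745--803.
\bibitem{CN} W.-S. Cheung and T.-W. Ng, \emph{A companion matrix approach to the study of zeros and critical points of a polynomial}, J. Math. Anal. Appl. 319 (2006), 690--707.
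\bibitem{D1} B. Davis, \emph{On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. 44 (1974), 307--311.
\bibitem{D2} B. Davis, \emph{On Kolmogorov's inequalities $\|\tilde f\|_p\le C_p\|f\|_1$, $0<p<1$}, Trans. Amer. Math. Soc. 222 (1976), 179--192.
\bibitem{Eb} P. J. Eberlein, \emph{A Jacobi-like method for the automatic computation of eigenvalues and eigenvectors of an arbitrary matrix}, J. Soc. Indust. Appl. Math. 10 (1962), 74--88.
\bibitem{HV} S. V. Hru\v{s}\v{c}\"ev and S. A. Vinogradov, \emph{Free interpolation in the space of uniformly convergent Taylor series}, Lecture Notes in Math. 864, Springer, 1981, 171--213.
\bibitem{Lo} L. H. Loomis, \emph{A note on the Hilbert transform}, Bull. Amer. Math. Soc. 52 (1946), 1082--1086.
\bibitem{MF} A. J. Macintyre and W. H. J. Fuchs, \emph{Inequalities for the logarithmic derivatives of a polynomial}, J. London Math. Soc. 15 (1940), 162--168.
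\bibitem{Ma} S. M. Malamud, \emph{Inverse spectral problem for normal matrices and the Gauss--Lucas theorem}, Trans. Amer. Math. Soc. 357 (2005), 4043--4064.
\bibitem{Me} M. S. Melnikov, \emph{Analytic capacity: a discrete approach and the curvature of measure}, Sb. Math. 186 (1995), 827--846.
\bibitem{Pe} R. Pereira, \emph{Differentiators and the geometry of polynomials}, J. Math. Anal. Appl. 285 (2003), 336--348.
\bibitem{Po} A. Poltoratski, \emph{On the distributions of boundary values of Cauchy integrals}, Proc. Amer. Math. Soc. 124 (1996), 2455--2463.
\bibitem{PSZ} A. Poltoratski, B. Simon and M. Zinchenko, \emph{The Hilbert transform of a measure}, J. Anal. Math. 111 (2010), 247--265.
\bibitem{Pr} I. E. Pritsker, \emph{An areal analog of Mahler's measure}, Illinois J. Math. 52 (2008), 347--363.
\bibitem{Ra} J. Rainwater, \emph{A note on the preceding paper}, Duke Math. J. 36 (1969), 799--800.
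\bibitem{Sa} A. D. Sarkar, \emph{Subadditivity of analytic capacity}, preprint, arXiv:2612.12389 (2026).
\bibitem{Sc} I. Schur, \emph{\"Uber die charakteristischen Wurzeln einer linearen Substitution mit einer Anwendung auf die Theorie der Integralgleichungen}, Math. Ann. 66 (1909), 488--510.
\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.
\bibitem{T1} X. Tolsa, \emph{On the analytic capacity $\gamma_+$}, Indiana Univ. Math. J. 51 (2002), 317--343.
\bibitem{T2} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.
\bibitem{T3} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progr. Math. 307, Birkh\"auser, 2014.
\end{thebibliography}

\end{document}
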